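\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\chO}{\check{\mathcal O}}
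\newcommand{\on}{\operatorname}
\newcommand{\IC}{\on{IC}}
\newcommand{\Char}{\on{Char}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\tr}{\on{tr}}
\newcommand{\Conf}{\on{Conf}}
\newcommand{\RGc}{R\Gamma_c}

\begin{document}

\title[Character sheaves for inner involutions of $SL_n$]{Character sheaves for inner involutions of special linear groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Vilonen and Xue which lists the character sheaves, and the cuspidal ones among them, for the symmetric pairs $(SL_n,S(GL_p\times GL_q))$. The nearby cycle construction is replaced by the vanishing of one explicit Fourier integral.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{VX2} Vilonen and Xue determined the character sheaves for the symmetric pairs $(G,K)=(SL_n,S(GL_p\times GL_q))$, $p+q=n$. Their result is an analogue of Lusztig's generalized Springer correspondence~\cite{L1}, and it complements the classification for classical pairs in~\cite{CVX,VX1}. In this paper we reprove it using only elementary topology, linear algebra, the formal properties of the Fourier transform, and the decomposition theorem.

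Let us fix the setting. Write $\theta$ for the inner involution with $K=G^\theta$, write $\Lg_1$ for its $(-1)$-eigenspace in $\on{Lie}G$, and let $\cN_1\subset\Lg_1$ be the set of nilpotent elements. An \emph{orbital complex} is a simple $K$-equivariant perverse sheaf on $\cN_1$. A \emph{character sheaf} is the Fourier transform $\fF\cF$ of an orbital complex $\cF$. It is \emph{cuspidal} if none of its shifts is a direct summand of a complex induced from a character sheaf along a proper $\theta$-stable parabolic subgroup. The center of $G$ acts on each of these sheaves through a character. We write $\Char_K(\Lg_1)_m$ for the set of character sheaves whose central character has order $m$.

The case $m=1$ was treated by Lusztig~\cite{L3}; see also Henderson~\cite{H}. For general $m$, the proof in~\cite{VX2} first extends the nearby cycle construction of~\cite{GVX} to non-closed orbits. It then uses microlocalization and Picard--Lefschetz theory to reduce to the Hecke algebra computation of~\cite{GVX}. Xue~\cite{X} takes the same route for gradings of higher order. The general theory of cuspidal character sheaves in~\cite{LTVX,LVX} is also built on nearby cycles.

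The main theorem of~\cite{VX2} is Theorem~\ref{main} below. It describes the sets $\Char_K(\Lg_1)_m$ by supports and local systems. Its proof also gives the following result; the notation is explained in Section~\ref{sec-prelim}, and the explicit form is Corollary~\ref{cusp}.

\begin{thm}[Vilonen--Xue]\label{intro}
There are no cuspidal character sheaves if $|p-q|>1$. Otherwise they are the following.
\begin{enumerate}
\item If $|p-q|=1$: the sheaves $\IC(\cO_{reg},\cE_\phi)$, where $\cO_{reg}$ is the regular nilpotent orbit and $\phi$ has order $n$.
\item If $p=q$: the sheaves $\fF\IC(\cO_{n_\pm},\cE_\phi)$ with $\phi$ of order $n$ and, if $n/2$ is odd, the sheaves $\fF\IC(\cO_{(n/2)_+(n/2)_-},\cE_\phi)$ with $\phi$ of order $n/2$.
\end{enumerate}
\end{thm}

For the outer involutions of $SL_n$, the introduction of~\cite{VX2} quotes~\cite{CVX,H}. Those cases are not part of its main theorem and we do not discuss them.

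Our point is that the sheaves in (2) can be written down and checked by hand. Each is constant along a family of affine lines in $\Lg_1$. This fact and the central character force its Fourier transform to vanish off $\cN_1$ (Proposition~\ref{rankone}). All other character sheaves come from (1) and (2) by induction, and a triangular change of basis gives their monodromy. No nearby cycles, singular supports or Hecke algebras are needed, and no result of~\cite{VX2} is used.

The outline (separate the central characters, induce, count) and the count itself are those of~\cite{VX2}. Vanishing by central character goes back to~\cite{L1}. Integrating over one arrow of a quiver at a time is the idea behind Lusztig's change of orientation~\cite{L2}. Section~\ref{sec-nilp} adapts the usual induction on aperiodic diagrams, see~\cite{L2,R} and~\cite[\S4]{VX2}, and its first step is close to an argument in~\cite[\S4.3]{X}.

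Here is the plan. Section~\ref{sec-prelim} fixes notation and proves two general lemmas. Section~\ref{sec-rankone} contains the Fourier transform computation, and Section~\ref{sec-nilp} constructs the character sheaves supported on $\cN_1$. The main theorem and its corollary are stated in Section~\ref{sec-main} and proved in Section~\ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}

Varieties and coefficients are complex. Let $V=V^+\oplus V^-$ with $\dim V^+=p$ and $\dim V^-=q$. Put $H=GL(V^+)\times GL(V^-)$, so that $K=H\cap SL(V)$ and $H=K\cdot\bC^*$. An element of $\Lg_1$ is an odd endomorphism $x=(A,B)$ of $V$, where $A:V^+\to V^-$ and $B:V^-\to V^+$.

\subsection{Orbits and component groups}\label{ssec-orbits}
An element $x\in\Lg_1$ makes $V$ a $\bZ/2$-graded $\bC[t]$-module with $t$ odd, and $K$-orbits correspond to isomorphism classes of such modules. For an even or odd polynomial $u$, let $M^\epsilon(u)$ be $\bC[t]/(u)$ with $1$ placed in degree $\epsilon\in\{+,-\}$. By the Jordan normal form, the indecomposable modules are
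\[
M^\pm(t^d)\qquad\text{and}\qquad M^+((t^2-z)^d)\cong M^-((t^2-z)^d),\quad z\in\bC^*.
\]
Nilpotent orbits $\cO_\lambda$ are thus indexed by signed Young diagrams $\lambda$ of signature $(p,q)$, where a row $d_\epsilon$ stands for a summand $M^\epsilon(t^d)$. Exponents denote repeated rows and $\sqcup$ denotes the union of rows. Let $d_\lambda$ be the greatest common divisor of the row lengths, with $d_\emptyset=0$. We call $\lambda$ \emph{aperiodic} if rows of equal length have equal signs. The set of aperiodic diagrams of signature $(p,q)$ is denoted by $\on{SYD}^0_{p,q}$.

Suppose that $(V,x)=\bigoplus M_i^{\oplus a_i}$ with the $M_i$ distinct indecomposables. Then $Z_H(x)$ is connected with reductive quotient $\prod GL_{a_i}$, on which $\det_V$ is $\prod\det^{\dim M_i}$. Hence
\begin{equation}\label{comp}
A_K(x):=Z_K(x)/Z_K(x)^0\cong\bZ/d\bZ,\qquad d=\gcd{}_i(\dim M_i),
\end{equation}
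and the center $Z\cong\bZ/n\bZ$ of $G$ maps onto $A_K(x)$. For a character $\phi$ of $A_K(x)$, we write $\cE_\phi$ for the corresponding local system on the orbit of $x$.

\subsection{Central character}
Fix a character $\kappa$ of $Z$ and let $m$ be its order. Let $\cK$ be the rank one local system on $\bC^*$ attached to $\kappa$ by the covering $s\mapsto s^n$. Its monodromy $\zeta$ is a primitive $m$-th root of unity. We call a complex $\cF$ on an $H$-stable subvariety of $\Lg_1$ \emph{twisted} if
\[
\on{act}^*\cF\cong{\det}^*\cK\boxtimes\cF,
\]
where $\on{act}$ is the action map of $H$.

A perverse sheaf or local system is twisted if and only if it is $K$-equivariant with central character $\kappa$. Indeed, $K\times\bC^*\to H$ is the pull-back of $s\mapsto s^n$ along $\det$. If $\cF$ is equivariant, then on this covering $\on{act}^*\cF$ becomes $\bC\boxtimes\cF$, with deck transformations given by the action of $Z$ on $\cF$. Conversely, a twisted sheaf is equivariant because $K$ is connected, and $\zeta$ determines $\kappa$.

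The same definition and remark apply to the block diagonal subgroups of $H$, whose intersections with $K$ are again connected. The notion depends only on $\zeta$, so we can use it for all graded spaces of dimension divisible by $m$ at once. External products of twisted sheaves are twisted.

By~\eqref{comp}, the orbit $\cO_\lambda$ carries an irreducible twisted local system if and only if $m\mid d_\lambda$. This local system $\cE_\lambda$ is then unique and has rank one. Put $\cI_\lambda=\IC(\cO_\lambda,\cE_\lambda)$.

\begin{lemma}\label{torus}
Let $\cF$ be twisted, and let $V=E\oplus E'$ be a graded decomposition with $m\nmid\dim E$. If a locally closed semialgebraic set $Y$ is stable under the group $\{s\cdot\on{id}_E\oplus\on{id}_{E'}\mid s\in\bC^*\}$, then $\RGc(Y,\cF)=0$.

In particular, if $\cF_x\neq0$, then $m$ divides the dimension of every direct summand of $(V,x)$. The same holds for a block diagonal subgroup of $H$, provided the decompositions respect the blocks.
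\end{lemma}

\begin{proof}
Restrict $\on{act}^*\cF$ to $\bC^*\times Y$ and push it forward to $\bC^*$ with compact supports. The substitution $(s,y)\mapsto(s,s\cdot y)$ shows that the result is constant with stalk $\RGc(Y,\cF)$. As $\cF$ is twisted, the result is also $\cK^{\otimes\dim E}\otimes\RGc(Y,\cF)$. Since $\zeta^{\dim E}\ne1$, it is zero. For the second statement take $Y=\{x\}$.
\end{proof}

\subsection{Fourier transform and parabolic induction}
We identify $\Lg_1$ with its dual by the trace form. We use the following facts about the Fourier--Sato transform; see~\cite[\S3.7, \S10.3]{KS} and~\cite[\S6]{B}. The functor $\fF$ is an auto-equivalence of the category of $\bC^*$-conic constructible complexes. It is exact for the perverse $t$-structure, commutes with external products, and preserves equivariance and central characters. Its square is the pull-back by $-1$. Up to a shift, its stalks are
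\begin{equation}\label{stalk}
(\fF\cF)_y=\RGc(\{x\mid\on{Re}\tr(xy)\le0\},\cF).
\end{equation}
Call a conic complex $\cF$ \emph{anti-orbital} if $\fF\cF$ is supported on $\cN_1$. Character sheaves are then the simple equivariant anti-orbital perverse sheaves. By exactness, all composition factors of the perverse cohomology of an anti-orbital complex are anti-orbital.

To show that~\eqref{stalk} vanishes we use two elementary facts. By base change, $\RGc$ vanishes on a space if it vanishes on every fiber of a map from that space. And $\RGc$ of a constant complex on a closed half-space is zero.

Every $\theta$-stable parabolic subgroup $P$ is the stabilizer of a flag $(V_i\oplus\dots\oplus V_r)_{1\le i\le r}$, for a graded decomposition $V=V_1\oplus\dots\oplus V_r$ with all $V_i\ne0$. Let $L$ be the block diagonal Levi subgroup, let $P_K=P\cap K$, and write $\Lp_1=\Ll_1\oplus\Ln_1$ for the odd part of $\on{Lie}P$. There is a proper map
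\[
\pi:K\times^{P_K}\Lp_1\to\Lg_1,
\]
whose fiber over $x$ is the variety of $x$-stable graded flags of the given type. Let $\cF$ be an $L^\theta$-equivariant perverse sheaf on $\Ll_1$. Its pull-back to $\Lp_1$ extends to a $K$-equivariant complex $\tilde\cF$ on $K\times^{P_K}\Lp_1$, and $\Ind\cF=\pi_!\tilde\cF$ up to a shift. Induction preserves the action of $Z$. For twisted perverse sheaves $\cF_i$ attached to the spaces $V_i$, we write
\[
\cF_1*\dots*\cF_r=\Ind(\cF_1\boxtimes\dots\boxtimes\cF_r).
\]
The next lemma is standard (compare~\cite{H,L3}), and we include its proof.

\begin{lemma}\label{ind}
Let $\cF_1,\dots,\cF_r$ be twisted character sheaves which are IC sheaves of local systems with finite monodromy. Put $\cM=\cF_1*\dots*\cF_r$.
\begin{enumerate}
\item $\cM$ is a direct sum of shifts of twisted character sheaves. These are not cuspidal if $r\ge2$.
\item Suppose that $\Sigma$ is smooth, connected and open in $\on{Supp}\cM$, and that $\cM|_\Sigma$ is a shifted local system. Then for each irreducible constituent $\cT$ of this local system, $\IC(\Sigma,\cT)$ is one of the summands in (1).
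\end{enumerate}
\end{lemma}

\begin{proof}
By the decomposition theorem (\cite[6.2.5]{BBD}, \cite[\S5.3]{BL}), $\cM$ is a direct sum of shifts of simple equivariant perverse sheaves. They have central character $\kappa$. Restricting the sum to $\Sigma$ gives (2). It remains to see that $\cM$ is anti-orbital.

Let $y\notin\cN_1$ and $\cF=\boxtimes\cF_i$. By~\eqref{stalk}, $(\fF\cM)_y$ is $\RGc$ of $\tilde\cF$ over the locus $\on{Re}\tr(xy)\le0$. We fiber this locus over $K/P_K$. After conjugating $y$, it suffices to treat the fiber
\[
Y=\{x\in\Lp_1\mid\on{Re}\tr(xy)\le0\}.
\]
If $y\notin\Lp_1=\Ln_1^\perp$, the fibers of $Y\to\Ll_1$ are closed half-spaces on which $\tilde\cF$ is constant. If $y\in\Lp_1$, then $\RGc(Y,\tilde\cF)$ is a shift of the stalk of $\fF\cF$ at the projection of $y$ to $\Ll_1$, and this projection is not nilpotent. In both cases $\RGc(Y,\tilde\cF)=0$.
\end{proof}

\section{A Fourier transform in rank one}\label{sec-rankone}

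From now on $k$ is the least positive integer with $m\mid2k$. Thus $k=m$ if $m$ is odd, and $k=m/2$ if $m$ is even. In this section $p=q=k$.

Let $U_\epsilon$ be the set of $x\in\Lg_1$ such that $(V,x)\cong M^\epsilon((t^2-z)^k)$ for some $z\in\bC$. Explicitly, $U_+$ consists of the $(A,B)$ such that $A$ is invertible and $BA$ has a single Jordan block. So we have an $H$-equivariant isomorphism
\begin{equation}\label{U}
\bC\times\cO_{(2k)_+}\xrightarrow{\ \sim\ }U_+,\qquad(z,(A,N))\mapsto(A,N+zA^{-1}).
\end{equation}
Let $\cL_+$ be the twisted local system on $U_+$ which corresponds to $\bC\boxtimes\cE_{(2k)_+}$. Define $\cL_-$ on $U_-$ by exchanging $V^+$ and $V^-$. Both have rank one and finite monodromy.

\begin{prop}\label{rankone}
The sheaves $\cC_\pm=\IC(U_\pm,\cL_\pm)$ are character sheaves.
\end{prop}

\begin{proof}
By symmetry we consider only $\cC_+$. Let $\cF$ be the extension of $\cL_+$ by zero to $\Lg_1$. It is conic and twisted, and $\cC_+$ is a composition factor of its perverse cohomology. So it suffices to show that $\cF$ is anti-orbital. Fix $y=(A',B')\notin\cN_1$. We must prove that $\RGc(Y,\cF)=0$, where
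\[
Y=\{(A,B)\mid\on{Re}\,(\tr(AB')+\tr(BA'))\le0\}.
\]
Note that Lemma~\ref{torus} applies to any $E$ of dimension $2d$ with $0<d<k$.

Suppose that $y$ is not invertible. Write $V=E\oplus E'$ with $y$ invertible on $E$ and nilpotent on $E'$. Then $\dim E=2d$ with $0<d<k$. Scaling $E$ fixes $y$ and hence preserves $Y$, so Lemma~\ref{torus} gives the vanishing.

Suppose now that $y$ is invertible. We show that $\RGc(Y_A,\cF)=0$ for each fiber $Y_A$ of the projection $Y\ni(A,B)\mapsto A$. We may assume that $A$ is invertible, since $\cF$ is zero on $Y_A$ otherwise. Consider the invertible operator $T=A^{-1}A'$ on $V^+$.

\emph{Case 1: $\tr T\ne0$.} In the coordinates~\eqref{U} we have $\tr(BA')=\tr(NA')+z\tr T$. Thus the fibers of the projection $Y_A\cap U_+\ni(z,N)\mapsto N$ are closed half-planes. As $\cL_+$ is constant on them, $\RGc(Y_A,\cF)=0$.

\emph{Case 2: $\tr T=0$.} An invertible operator of trace zero has at least two distinct eigenvalues. So $V^+=D\oplus D'$ with $D$ and $D'$ nonzero and $T$-stable. Put $E=D\oplus AD$ and $E'=D'\oplus AD'$. Scaling $E$ fixes both $A$ and $A'=AT$. It therefore preserves $\tr(BA')$, and so it preserves $Y_A$. Since $0<\dim D<k$, Lemma~\ref{torus} gives $\RGc(Y_A,\cF)=0$.
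\end{proof}

Let $x_z\in U_+$ be multiplication by $t$ on $M^+((t^2-z)^k)$, written in the basis $1,t,\dots,t^{2k-1}$. For $z\ne0$ it lies in $U_+\cap U_-$.

\begin{lemma}\label{mon}
The pull-back of $\cL_+$ along $\bC^*\ni z\mapsto x_z$ is trivial. The pull-back of $\cL_-$ is trivial if $m$ is odd, and has monodromy $-1$ if $m$ is even.
\end{lemma}

\begin{proof}
The map $z\mapsto x_z\in U_+$ is defined on all of $\bC$, which gives the first claim. In the same way $\cL_-$ is trivial along the family $x'_z\in U_-$ defined by $M^-((t^2-z)^k)$. For $z\neq0$, multiplication by $t$ is a graded isomorphism from $M^-((t^2-z)^k)$ to $M^+((t^2-z)^k)$. So $x_z=h(z)\cdot x'_z$ with $h(z)\in H$ and $\det h(z)=\pm z^k$. As $\cL_-$ is twisted, its monodromy along $x_z$ is $\zeta^k$.
\end{proof}

\section{Character sheaves with nilpotent support}\label{sec-nilp}

\begin{prop}\label{nilp}
Let $m$ be odd and let $\mu\neq\emptyset$ be aperiodic with $m\mid d_\mu$. Then $\cI_\mu$ is a character sheaf. If $\mu\ne m_\pm$, it is not cuspidal.
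\end{prop}

\begin{proof}
\emph{Step 1: $\mu=m_\epsilon^a$.} Say $\epsilon=+$, so that $n=am$ and $p-q=a$. Suppose that a twisted sheaf has a nonzero stalk at $x$. By Lemma~\ref{torus}, $(V,x)$ has at most $a$ indecomposable summands, and each contributes at most $1$ to $p-q$. So there are exactly $a$ of them, all isomorphic to $M^+(t^m)$. Thus twisted sheaves vanish outside $\cO_\mu$, and $\cI_\mu$ is the only simple twisted perverse sheaf on $\Lg_1$. It follows that $\fF\cI_\mu=\cI_\mu$, so $\cI_\mu$ is a character sheaf.

If $a>1$, then $\cI_{m_+}*\cI_{m_+^{a-1}}$ is a sum of shifts of $\cI_\mu$, and we need to see that it is nonzero. Up to a shift, its stalk at $x\in\cO_\mu$ is $\RGc$ of a rank one local system on the variety of graded submodules $E$ with $V/E\cong M^+(t^m)$. (Every such $E$ is a direct summand, and so has type $m_+^{a-1}$.) This variety is $\bP^{a-1}(R)$ for the local algebra $R=\on{End}M^+(t^m)$, which is a bundle of affine spaces over $\bP^{a-1}$. It is simply connected, so the local system is constant and the stalk is nonzero.

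\emph{Step 2: all other $\mu$, by induction on $n$.} Let $\epsilon$ be the sign of the longest rows. Let $b$ be the greatest length of a row of sign $-\epsilon$, with $b=0$ if there is none. Call a row \emph{long} if it is longer than $b$, and let $a\ge1$ be the number of long rows. They have sign $\epsilon$ and length at least $b+m$. By aperiodicity, the other rows of sign $\epsilon$ are shorter than $b$.

Delete the first $m$ boxes of each long row. Since $m$ is odd, what remains of such a row has sign $-\epsilon$ and length at least $b$. So the resulting diagram $\mu'$ is aperiodic. It is nonempty, and $m\mid d_{\mu'}$. By Step~1 and induction, Lemma~\ref{ind} applies to
\[
\cM=\cI_{m_\epsilon^a}*\cI_{\mu'}.
\]
It suffices to show that $\cM|_{\cO_\mu}$ is a shifted rank one local system, necessarily $\cE_\mu$, and that $\cO_\mu$ is open in $\on{Supp}\cM$.

Let $r_j(\lambda)$ be the rank of $x^j$ for $x\in\cO_\lambda$. By construction,
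\begin{equation}\label{ranks}
r_j(\mu)=r_j(\mu')+am\quad(j\le b),\qquad r_j(\mu)=r_{j-m}(\mu')\quad(j\ge b+m).
\end{equation}
A graded submodule $E\subset(V,x)$ can contribute to the stalk $\cM_x$ only if
\begin{equation}\label{sub}
\dim V/E=am,\qquad x^mV\subset E,\qquad\dim x^jE\le r_j(\mu')\text{ for all }j.
\end{equation}

Let $x\in\cO_\mu$ and let $E$ satisfy~\eqref{sub}. By~\eqref{ranks},
\[
\dim V/(E+\ker x^b)=\dim x^bV-\dim x^bE\ge am=\dim V/E.
\]
Hence $E\supset x^mV+\ker x^b$. The right side is a submodule of type $\mu'$ with quotient of type $m_\epsilon^a$, so it equals $E$. Thus exactly one $E$ contributes, and $\cM_x$ is one-dimensional.

Now let $\cM_x\neq0$. Then $x$ is nilpotent, say $x\in\cO_\nu$. From~\eqref{sub} we get $r_j(\nu)\le r_j(\mu')+am$ for all $j$, and $r_j(\nu)\le r_{j-m}(\mu')$ for $j\ge m$. By~\eqref{ranks}, $r_j(\nu)\le r_j(\mu)$ whenever $m\mid j$. Lemma~\ref{torus} gives $m\mid d_\nu$, so both sides are affine in $j$ between consecutive multiples of $m$. The inequality therefore holds for all $j$.

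Suppose in addition that $\cO_\mu\subset\overline{\cO_\nu}$. By semicontinuity, each of the numbers $\dim x^jV^\pm$ is at least as large on $\cO_\nu$ as on $\cO_\mu$. The inequality just proved forces equality. These numbers determine the orbit, so $\nu=\mu$. Hence $\cO_\mu$ is open in $\on{Supp}\cM$.
\end{proof}

\section{Character sheaves}\label{sec-main}

We first describe the supports. Let $l\geq0$ and let $\mu\in\on{SYD}^0_{p-kl,\,q-kl}$ with $m\mid d_\mu$. If $m$ is even we require $\mu=\emptyset$. Fix a module $(V_\mu,e)$ of type $\mu$.

Let $\Conf_l$ be the space of polynomials $f(s)=\prod_{i=1}^l(s-z_i)$ with distinct nonzero roots. The substitution $z_i=a_i^2$ identifies $\Conf_l$ with $\fa^{rs}/W_l$. Here $W_l=\{\pm1\}^l\rtimes S_l$ is the Weyl group of type $B_l$, and $\fa^{rs}\subset\bC^l$ is the complement of its reflection hyperplanes. So $\pi_1(\Conf_l)$ is the braid group $B_{W_l}$.

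For $f\in\Conf_l$, let $\sigma(f)\in\Lg_1$ be multiplication by $t$ on
\[
M^+(f(t^2)^k)\oplus V_\mu,
\]
where the first summand is identified with a fixed graded space by its monomial basis. Put
\[
\chO=\chO_{k^l_+k^l_-\sqcup\mu}=K\cdot\sigma(\Conf_l).
\]
Its elements have $2l$ distinct nonzero eigenvalues, each with a single Jordan block of size $k$, and a generalized kernel of type $\mu$. This is the dual stratum of $\cO_{k^l_+k^l_-\sqcup\mu}$ in the sense of~\cite{VX1,VX2}. For $l=0$ it is $\cO_\mu$.

Split $V$ into the generalized eigenspaces of $x^2$ and apply~\eqref{U} to those with nonzero eigenvalue. This shows that $\chO$ is smooth and irreducible, and that it is a fiber bundle over $\Conf_l$ whose fibers are single $K$-orbits. The bundle has the section $\sigma$. The group~\eqref{comp} of a fiber is central in $\pi_1^K(\chO)$, because it is the image of $Z$. Hence $\sigma$ gives
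\begin{equation}\label{pi1}
\pi_1^K(\chO)=B_{W_l}\times\bZ/\check d\,\bZ,\qquad
\check d=\begin{cases}\gcd(2k,d_\mu)&\text{if }l>0,\\ d_\mu&\text{if }l=0.\end{cases}
\end{equation}
In particular, a twisted local system on $\chO$ is determined by its pull-back along $\sigma$.

Let $\cP(l)$ and $\cP_2(l)$ be the sets of partitions and bipartitions of $l$. They index the irreducible representations $L_\tau$ of $S_l$ and $L_\rho$ of $W_l$. We regard these as representations of $B_{W_l}$ through $B_{W_l}\to W_l\to S_l$. For a character $\psi$ of $\bZ/\check d\,\bZ$, let $\cT_{\tau,\psi}$ and $\cT_{\rho,\psi}$ be the local systems on $\chO$ given by $L_\tau\boxtimes\psi$ and $L_\rho\boxtimes\psi$.

This notation fixes two conventions which are left implicit in~\cite{VX2}. The first is the splitting~\eqref{pi1}. The second is a sign. In~\cite{VX2} the $L_\tau$ appear as the simple modules of a Hecke algebra; these are the simple $S_l$-modules with the extra generator acting by a scalar. We let the corresponding braid act by $1$. This is the normalization used in~\cite[\S6.2]{VX2}, and the constant sheaf for $n=2$ forces it.

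\begin{thm}[Vilonen--Xue]\label{main}
Let $m\mid n$.
\begin{enumerate}
\item If $m$ is odd, then $\Char_K(\Lg_1)_m$ consists of the sheaves
\[
\IC(\chO_{m^l_+m^l_-\sqcup\mu},\cT_{\tau,\psi}),
\]
where $l\ge0$, $\mu\in\on{SYD}^0_{p-ml,\,q-ml}$ with $m\mid d_\mu$, $\tau\in\cP(l)$, and $\psi$ has order $m$.
\item If $m=2k$, then $\Char_K(\Lg_1)_m$ is empty unless $p=q$. If $p=q$, it consists of the sheaves
\[
\IC(\chO_{k^l_+k^l_-},\cT_{\rho,\psi}),
\]
where $l=n/2k$, $\rho\in\cP_2(l)$, and $\psi$ has order $2k$.
\end{enumerate}
\end{thm}

In particular, the character sheaves with nilpotent support are those in (1) with $l=0$.

\begin{corollary}\label{cusp}
The cuspidal character sheaves are exactly the following.
\begin{enumerate}
\item For $p-q=\pm1$: the sheaves $\IC(\cO_{n_\pm},\cE_\phi)$ with $\phi$ of order $n$.
\item For $p=q$: the sheaves $\IC(\chO_{(n/2)_+(n/2)_-},\cT_{\rho,\psi})$ with $\rho\in\cP_2(1)$ and $\psi$ of order $n$. They are the Fourier transforms of the $\IC(\cO_{n_\pm},\cE_\phi)$ with $\phi$ of order $n$.
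\item For $p=q$ odd: the sheaves $\IC(\chO_{(n/2)_+(n/2)_-},\cT_{\tau,\psi})$ with $\tau\in\cP(1)$ and $\psi$ of order $n/2$. They are the Fourier transforms of the $\IC(\cO_{(n/2)_+(n/2)_-},\cE_\phi)$ with $\phi$ of order $n/2$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Since $m\mid\check d$, the characters $\psi$ of order $m$ correspond bijectively to the central characters of order $m$. So we keep $\kappa$ fixed, and let $\psi$ be the character through which it factors.

\subsection{Induced complexes}\label{ssec-induced}
We show that the listed sheaves are character sheaves. For $l=0$ this is Proposition~\ref{nilp}. Let $l\ge1$, choose signs $\epsilon_1,\dots,\epsilon_l$, and put
\[
\cM=\cC_{\epsilon_1}*\dots*\cC_{\epsilon_l}*\cI_\mu=\pi_!\tilde\cF,
\]
omitting the last factor if $\mu=\emptyset$. By Propositions~\ref{rankone} and~\ref{nilp}, Lemma~\ref{ind} applies to $\cM$.

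The support $X$ of $\tilde\cF$ consists of the pairs $(x,\text{flag})$ whose successive subquotients lie in the closures of $U_{\epsilon_1},\dots,U_{\epsilon_l},\cO_\mu$. For $i\le l$, the operator $x^2$ has a single eigenvalue $z_i$ on the $i$-th subquotient. Let $X^\circ\subset X$ be the open set where the $z_i$ are distinct and nonzero and the subquotients lie in $U_{\epsilon_1},\dots,U_{\epsilon_l},\cO_\mu$ themselves.

On $X^\circ$ the module $(V,x)$ is the direct sum of its subquotients, so $x\in\chO$. Conversely, let $x\in\chO$ lie over $f\in\Conf_l$. Comparing characteristic polynomials, we see that the points of $X$ over $x$ correspond to the orderings of the roots of $f$: the flag is formed from the generalized eigenspaces of $x^2$ in that order. All these points lie in $X^\circ$. Thus $X^\circ=X\cap\pi^{-1}(\chO)$. As $\pi$ is proper, $\chO$ is open in the closed set $\pi(X)\supset\on{Supp}\cM$. Moreover, $X^\circ\to\chO$ is the pull-back of the covering
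\[
\widetilde{\Conf}_l=\{(z_1,\dots,z_l)\in(\bC^*)^l\mid z_i\ne z_j\text{ for }i\ne j\}\longrightarrow\Conf_l.
\]
On $X^\circ$ the complex $\tilde\cF$ is a shift of a rank one local system $\tilde\cL$. So $\cM|_{\chO}$ is a shift of the local system $\pi_*\tilde\cL$.

We compute $\tilde\cL$ along the lift $\tilde\sigma:\widetilde{\Conf}_l\to X^\circ$ of $\sigma$. Put $u_i=(t^2-z_i)^k$. The polynomials
\[
t^ju_1\cdots u_{i-1},\qquad1\le i\le l,\quad0\le j<2k,
\]
are monic, each is even or odd, and their degrees are $0,1,\dots,2kl-1$. They form a basis of $M^+(f(t^2)^k)$ which differs from the monomial basis by a unitriangular matrix $g(z)\in K$. In the new basis $\sigma(f)$ is block triangular, with diagonal blocks $x_{z_1},\dots,x_{z_l},e$. In other words,
\[
\tilde\sigma(z)=[g(z),x(z)]\in K\times^{P_K}\Lp_1,
\]
where $x(z)$ projects to $(x_{z_1},\dots,x_{z_l},e)\in\Ll_1$. By the definition of $\tilde\cF$, the local system $\tilde\sigma^*\tilde\cL$ is the tensor product of the pull-backs of the $\cL_{\epsilon_i}$ along $z\mapsto x_{z_i}$.

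By Lemma~\ref{mon}, this is the local system spanned by $\prod_{i\in J}z_i^{1/2}$, where $J=\emptyset$ if $m$ is odd and $J=\{i\mid\epsilon_i=-\}$ if $m$ is even. On $\widetilde{\Conf}_l=\fa^{rs}/\{\pm1\}^l$ it is attached to the character $\chi_J$ of $\{\pm1\}^l$ given by the product of the coordinates in $J$. Therefore $\sigma^*\pi_*\tilde\cL$ is attached to the representation
\[
\Ind_{\{\pm1\}^l}^{W_l}\chi_J.
\]
By Frobenius reciprocity, every $L_\tau$ occurs in it for $J=\emptyset$, and every $L_\rho$ occurs in it for some $J$. By Lemma~\ref{ind}, all the sheaves in Theorem~\ref{main} are character sheaves. Those with $l\geq1$ are not cuspidal, except possibly when $l=1$ and $\mu=\emptyset$.

\subsection{A bijection}
The listed sheaves are pairwise non-isomorphic, because the strata are disjoint and irreducible and the local systems on each stratum are distinct. The twisted character sheaves are the $\fF\cI_\lambda$, where $\lambda$ has signature $(p,q)$ and $m\mid d_\lambda$. It remains to see that our list has as many members as there are such $\lambda$. For a partition $\alpha$, let $(m\alpha)_\epsilon$ be the diagram with rows $(m\alpha_i)_\epsilon$.

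If $m$ is odd, remove from $\lambda$ as many pairs of rows of equal length and opposite signs as possible. This writes $\lambda$ uniquely as $(m\tau)_+\sqcup(m\tau)_-\sqcup\mu$ with $\mu$ aperiodic. If $l=|\tau|$, then $\mu$ has signature $(p-ml,q-ml)$. So $\lambda\mapsto(\tau,\mu)$ is a bijection onto the index set of (1).

If $m$ is even, all rows of $\lambda$ are even, which forces $p=q$. Then $\lambda=(m\alpha)_+\sqcup(m\beta)_-$, and $\lambda\mapsto(\alpha,\beta)$ is a bijection onto $\cP_2(n/m)$. This proves Theorem~\ref{main}.\qed

\subsection{Proof of Corollary~\ref{cusp}}
By Proposition~\ref{nilp} and \S\ref{ssec-induced}, a cuspidal character sheaf has either $l=0$ and $\mu=m_\pm$, or $l=1$ and $\mu=\emptyset$. These are the sheaves in the corollary. We have $n=m$ in cases (1) and (2), and $n=2m$ with $m$ odd in case (3).

Suppose that one of them is, up to a shift, a summand of $\Ind\cF$, where $\cF$ is a character sheaf on $\Ll_1$ and there are $r\geq2$ blocks. Then $Z$ acts on $\cF$ by $\kappa$, so $\cF$ is twisted. If $\cF_x\ne0$, then by Lemma~\ref{torus} every summand of every $(V_i,x)$ has dimension divisible by $m$. This is impossible if $n=m$. In case (3) it forces $r=2$ and both $(V_i,x)$ to be indecomposable of odd dimension $m$, hence nilpotent. Then $\Ind\cF$ is supported on $\cN_1$, while the sheaf in (3) is not. So all the listed sheaves are cuspidal.

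Finally we identify the Fourier transforms. In case (2) the only twisted orbital complexes are $\cI_{n_+}$ and $\cI_{n_-}$, so their transforms are the two listed sheaves with central character $\kappa$. In case (3) the twisted orbital complexes are $\cI_{n_+}$, $\cI_{n_-}$ and $\cI_{m_+m_-}$. The first two are character sheaves by Proposition~\ref{nilp}, so their transforms are supported on $\cN_1$. The sheaf in (3) is therefore $\fF\cI_{m_+m_-}$. This proves the corollary, and with it Theorem~\ref{intro}.\qed

\end{document}
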